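\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Ann}{\mathbb{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pS}{\mathsf{S}}
\newcommand{\pQ}{\mathsf{Q}}
\newcommand{\bS}{\overline{\mathsf{S}}}
\newcommand{\bQ}{\overline{\mathsf{Q}}}
\newcommand{\pt}[1]{\left\langle #1\right\rangle}

\title{Undecidability of Global Stability for\\ Piecewise Polynomial Flows in Three Dimensions}
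\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that global asymptotic stability is undecidable for differential equations on $\rr^3$ whose right-hand sides are built from rational constants by addition, multiplication, and maximum. This holds for a single one-parameter family of such vector fields, each of which has exactly one zero and equals $-x$ outside a fixed cube not containing the origin. Every planar field of this form is stable, so the dimension cannot be lowered. The earlier undecidability theorems for stability in continuous time, whether polynomial or hybrid, need at least five dimensions.

The proof treats Kuperberg's self-insertion of plugs as a mechanism for recursive procedure calls. We build a flow with finitely many periodic orbits and make each of them call a procedure that searches for a halting computation. If there is none, the search is a trapped orbit. If there is one, the search returns with a small displacement, and this displacement removes every trapped orbit at once. The same construction shows that it is undecidable whether a nonsingular flow on the three-torus has a global cross-section.
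\end{abstract}

\tableofcontents

\section{Introduction}

An equilibrium of $\dot x=V(x)$ is \emph{globally asymptotically stable} if it is Lyapunov stable and attracts every trajectory. Arnold asked whether the stability of an equilibrium can be decided from a finite description of $V$ \cite{Arn}. For polynomial fields of high dimension the answer is now known to be negative \cite{Kor,SLL}. The question that remains is how few dimensions suffice. Arnold thought that three might be enough; see \cite[Rem.~1.2]{Kor}.

In this paper we show that three dimensions are enough for global asymptotic stability of continuous piecewise polynomial fields. By a \emph{term} we mean an expression built from variables and rational constants using $+$, $\times$, and $\max$. Fields given by terms are locally Lipschitz, so their trajectories are classical and unique. Let $C\coloneqq[-2,2]^2\times[-5,-1]$.

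\begin{theorem*}[Proven as Theorem~\ref{thm.main}]
There is a map $V\colon\rr\times\rr^3\to\rr^3$, given by terms, such that the fields $V_m\coloneqq V(1/m,\cdot)$, for integers $m\geq1$, have the following properties.
\begin{enumerate}
\item Each $V_m$ vanishes only at the origin, and $V_m(x)=-x$ outside $C$.
\item The set of $m$ for which the origin is globally asymptotically stable under $V_m$ is $\Sigma^0_1$-complete. In particular, it is undecidable.
\end{enumerate}
\end{theorem*}

Our construction needs the operation $\max$, and the undecidability is a global phenomenon. The three-dimensional problem for purely polynomial fields remains open, as does the one for local stability.

\subsection{The difficulty in dimension three}

Three-dimensional flows can simulate Turing machines \cite{Moo}. A simulation, however, prescribes the behavior of a few trajectories, and stability constrains all of them. A simulating flow must circulate for as long as the machine runs. The circulation ordinarily creates periodic orbits, which are present whether or not the machine halts, and a single one rules out global stability.

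With a spare dimension, one can try to make unwanted orbits drift away along it. In dimension three, the simulation already uses both directions transverse to the flow. One can break periodic orbits by inserting plugs, but a plug contains trapped orbits of its own. We therefore need a flow in which one halting computation, of unknown length, destroys all recurrence.

\subsection{From halting to stability}

Our flows are built over annuli with a radial coordinate $r$ and an angle $\theta$. Their only periodic orbits lie at $r=0$. An orbit passing such a periodic orbit at radius $r$ has its angle shifted by a multiple of $1/r$. This lets the flow read the residue class of an integer stored as $1/r$, which is enough to run a program.

We arrange these flows into two procedures and their reverses. The procedure $\pQ$ runs the program backward by calling itself. If the program halts, then $\pQ$ displaces the points of a small rectangle that encodes the final configuration. The procedure $\pS$ has an orbit that spirals toward a periodic orbit and calls $\pQ$ once per turn, probing for this rectangle. Finally, every periodic orbit calls $\pS$ or its reverse.

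If the program does not halt, the search continues forever. If it halts, then $\pS$ returns with $r$ slightly increased, and so no orbit can linger at $r=0$. The work is in showing that the displacement creates no new recurrence and does not disturb the computation that caused it. There are three ingredients.
\begin{itemize}
\item A step of the program is undone by a flow along which $r$ is monotone (Proposition~\ref{prop.step}).
\item The effect of each procedure is an explicit homeomorphism that preserves $\theta$ and moves $r$ in one direction (Proposition~\ref{prop.summary}).
\item If the program halts, the depth of the recursion is bounded (Proposition~\ref{prop.depth}).
\end{itemize}

\subsection{Relation to earlier work}

Korda \cite{Kor} proved that Lyapunov stability of polynomial fields is undecidable in a fixed dimension. He reports the same for global asymptotic stability, and lists dimensions three and four as open. Shevchenko--Liu--Liu \cite{SLL} proved that global asymptotic stability is $\Sigma^0_1$-complete for homogeneous polynomial fields of sufficiently large dimension. For switched hybrid systems, Prabhakar--Viswanathan \cite{PV} proved that stability is decidable with two continuous variables and undecidable with five. Our class of fields is larger than that of \cite{Kor,SLL}. To our knowledge, it is the first for which stability in continuous time is shown to be undecidable in dimension three.

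In discrete time, global convergence is undecidable for discontinuous piecewise affine maps of the plane \cite{BBKPT} and for continuous ones of $\rr^3$ \cite{BBKT}. These maps need not be invertible, and they do not yield three-dimensional flows. The undecidability theorems for three-dimensional flows in \cite{Moo,AMP,CMPP} concern the fate of a specified trajectory.

The geometric tools come from work on the Seifert conjecture. Loops and mirror images are due to Wilson \cite{Wil}, and the insertion of a plug with nonplanar base is due to Schweitzer \cite{Sch}. Self-insertion, the inequality that makes the radius grow with each insertion, and the description of orbits by matched entries and exits are due to K.~Kuperberg \cite{Kup}; see also \cite{KK}. In those constructions a trajectory leaves an inserted plug exactly where it entered. Ours is displaced if the program halts. This needs care, since small changes to Kuperberg's plug can create horseshoes \cite{HR}.

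The idea of making every long search restart the computation goes back to Hooper's work on immortal Turing machines \cite{Hoo}. Replacing a call by a summary of its effect is a standard device in program analysis \cite{SP}.

\subsection{Plan of the paper}

Section~\ref{sec.background} introduces our classes of functions and recalls fraction programs. Section~\ref{sec.step} realizes a program step by a flow. Section~\ref{sec.procedures} defines the procedures and analyzes the recursion. Section~\ref{sec.flows} turns the procedures into one vector field on $\rr^3$ and proves the theorem. Section~\ref{sec.applications} gives consequences and treats the plane.

\section{Background}\label{sec.background}

\subsection{Notational conventions}

Write $u_+\coloneqq\max(u,0)$. We use three classes of functions.
\begin{itemize}
\item $\cP$ consists of the functions given by terms.
\item $\cR$ consists of the functions that are locally of the form $f/g$, with $f,g\in\cP$ and $g>0$.
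\item $\cS$ consists of the functions that are locally built from coordinates and rational constants using $+$, $\times$, and $u\mapsto u_+^3$.
\end{itemize}
The class $\cR$ is closed under sums, products, maxima, composition, and division by nonvanishing functions. Its members are locally Lipschitz. The class $\cS$ is closed under composition and contains cutoff functions. Its members are $C^2$, with first derivatives in $\cR$. Thus the pullback of an $\cR$ vector field by a local diffeomorphism of class $\cS$ is again $\cR$.

All chosen constants and piecewise linear data are rational. We fix an even function $\chi\in\cS$ that is nonincreasing on $[0,\infty)$, equals $1$ on $[-\frac14,\frac14]$, and vanishes outside $(-\frac13,\frac13)$.

\begin{lemma}\label{lem.approx}
Let $f$ be a $C^1$ map between manifolds whose transition maps are of class $\cS$. Near any compact set, $f$ can be $C^1$-approximated by maps of class $\cS$.
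\end{lemma}
\begin{proof}
Cover the compact set by finitely many small coordinate balls, each mapped into a chart. For each ball in turn, replace $f$ by $(1-\xi)f+\xi f'$. Here $\xi\in\cS$ is a cutoff equal to $1$ on the ball, and $f'$ is a rational polynomial map $C^1$-close to $f$ on the support of $\xi$. This makes $f$ of class $\cS$ on the ball, and keeps it so wherever it already was.
\end{proof}

\subsection{Fraction programs}\label{sec.fractran}

A \emph{fraction program} is a finite list of positive rationals $f_1,f_2,\ldots$ in lowest terms. A step replaces a positive integer $m$ by $f_im$, for the first $i$ making this an integer. The program halts when there is no such $i$. By Minsky and Conway \cite{Min,Con}, there is a fraction program whose set of halting inputs is $\Sigma^0_1$-complete. We fix one, and say that $m$ \emph{halts} if it belongs to this set.

We will run the program on perfect squares and make them grow. Let $M$ be the square of the product of the denominators, and let $L\coloneqq100M$. Whether $f_i^2n$ is an integer depends only on the residue $j\in\{0,\ldots,M-1\}$ of $n$ modulo $M$. Put
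\[
(k_j,e_j)\coloneqq
\begin{cases}
(K^2f_i^2,\ 0)&\text{if $i$ is the first index with $f_i^2j\in\zz$,}\\
(K^2,\ \frac12)&\text{if there is no such index.}
\end{cases}
\]
Here $K$ is a positive integer coprime to $M$, so large that every $k_j\geq L$.

Let $K'$ be another positive integer coprime to $M$, to be chosen later. Given $m$, set $n_0\coloneqq(K'm)^2$ and $n_{i+1}\coloneqq k_jn_i$, where $j$ is the residue of $n_i$. Stop after the first step with $e_j=\frac12$. Factors coprime to $M$ do not affect which fraction applies. So the $n_i$ are squares, and the sequence is finite exactly when $m$ halts. In that case we denote its last term by $n_N$.

\subsection{Segments and mirror images}

Let $\Ann\coloneqq\rr\times\rr/\zz$, with coordinates $(r,\theta)$ called \emph{radius} and \emph{angle}. The radius may be negative. For $y>0$, write $\pt{y,\theta}\coloneqq(1/y,\theta)$.

A \emph{segment} is a nowhere vanishing $\cR$ vector field on $\Ann\times[t_0,t_1]$ that equals $\partial_t$ near both ends and wherever $|r|\geq\frac34$. The coordinate $t$ is a height, not the time of the flow. The \emph{through map} of a segment is the partial injection of $\Ann$ that sends an entry point at height $t_0$ to the exit point of its orbit at height $t_1$.

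Segments can be stacked, and their through maps then compose. The \emph{mirror image} of a segment is obtained by reflecting $t$ and reversing time. It has the inverse through map.

\begin{definition}
A \emph{push} is a homeomorphism of $\Ann$ that preserves the angle, does not decrease the radius, and is the identity for $|r|\geq\frac12$.
\end{definition}

\section{Computing with monotone flows}\label{sec.step}

In this section we introduce two kinds of segment, gates and loops. Along all of them $r$ is nondecreasing, the field is $\partial_t$ for $|r|\geq\frac12$, and $\theta$ changes only where $|r|<\frac13$. We then stack them so as to undo one step of the program.

\subsection{Gates and loops}

A \emph{gate} is a segment of the form $\partial_t+\eta'(t)Z_{\eta(t)}$. Here $Z_s$, for $s\in[0,1]$, is a time-dependent field on $\Ann$, and $\eta\in\cS$ rises monotonically from $0$ to $1$ and is constant near the ends. Its through map is the time-one map of $Z_s$. We use three kinds.

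\paragraph{Lifts.} Take $Z_s=\beta(r,\theta)\partial_r$, where $\beta\geq0$ vanishes for $|r|\geq\frac12$. The through map is a push.

\paragraph{Angular gates.} Let $v$ be an orientation-preserving piecewise linear homeomorphism of the circle, lifted to $\rr$. Take $Z_s$ to be $\chi(r)$ times the velocity field of the isotopy $(1-s)v(\theta)+s\theta$. That velocity is piecewise linear in the angle, with breakpoints and slopes rational in $s$, so it lies in $\cR$. For $|r|\leq\frac14$, the through map is inverse to
\begin{equation}\label{eqn.angular}
(r,\theta)\mapsto(r,v(\theta)).
\end{equation}

\paragraph{Radial gates.} Let $k,h$ be continuous piecewise linear functions of $\theta$. Assume either that $k=1$ and $h\geq0$, or that $k\geq2$. Put $k_s\coloneqq(1-s)k+s$ and $h_s\coloneqq(1-s)h$, and take
\[
Z_s=r_+\left(\frac{(k-1)(1-rh_s)}{k_s}+rh\right)\partial_r.
\]
The coefficient is nonnegative near $r=0$, and we cut the field off within such a neighborhood. For small $r>0$ it generates the isotopy $y\mapsto k_sy+h_s$ in the coordinate $y=1/r$. So for large $y$ the through map is inverse to
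\begin{equation}\label{eqn.radial}
\pt{y,\theta}\mapsto\pt{k(\theta)y+h(\theta),\theta}.
\end{equation}
If $k\geq2$, the gate strictly increases every sufficiently small positive radius.

\medskip
A \emph{loop} is a segment on $\Ann\times[-1,1]$ of the form
\begin{equation}\label{eqn.loop}
\frac{\omega\,\partial_\theta+g\,\partial_t}{|\omega|+g},
\end{equation}
where $\omega$ and $g$ are one of the following pairs of functions of $(r,t)$. In both cases $\omega$ does not change sign, and $g$ vanishes only on the periodic orbit $r=t=0$.

\paragraph{The search loop.} Take $g=\max(|r|,|t|)^6$ and $\omega=\chi(r)\chi(t)$.

\paragraph{Twist loops.} For rational $\nu\neq0$, take
\[
g=(|r|+|t|)^2,\qquad
\omega=-\tfrac{\nu}{2}\chi(r)\bigl(\chi(t)+|\chi'(t)|(|r|+|t|)\bigr).
\]
The slope $\omega/g$ is even in $t$, and for $t>0$ it is the $t$-derivative of $\frac\nu2\chi(r)\chi(t)/(|r|+t)$. An orbit with $r\neq0$ therefore turns by $-\nu\chi(r)/|r|$. For $y\geq4$, the through map is inverse to
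\begin{equation}\label{eqn.twist}
\pt{y,\theta}\mapsto\pt{y,\theta+\nu y}.
\end{equation}

\subsection{One step of the program}

For a square $n$ with residue $j$, and for $0\leq u\leq2/L$ and $|\theta|\leq1/L$, define
\begin{equation}\label{eqn.Gamma}
\Gamma\pt{n+u,\theta}\coloneqq
\pt{k_jn+\frac{1-j/M+e_j+u}{L},\ \ e_j+\frac{\theta}{\sqrt{k_j}}}.
\end{equation}
The integer part performs the program step. The fractional part records $j$, and again lies in $[0,2/L]$. The angle shrinks like the square root of the radius, and it moves to the opposite side of the circle when the program halts.

\begin{proposition}\label{prop.step}
There is a stack $H$ of gates and twist loops, including at least one twist loop, with the following properties.
\begin{enumerate}
\item For all sufficiently large $n$ and all $p=\pt{n+u,\theta}$ as above, the orbit entering $H$ at $\Gamma(p)$ exits at $p+(0,\frac14)$.
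\item For each $\rho$ with $0<|\rho|<\frac12$, some gate of $H$ strictly increases the radius at every point of the circle $r=\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first write $\Gamma$ as a composite of maps of the forms \eqref{eqn.angular}, \eqref{eqn.radial}, and \eqref{eqn.twist}. Consider points $\pt{n+\varepsilon,\,j/M+s}$ with $n$ an integer and $|s|\leq1/(4M)$. In the local coordinates $(\varepsilon,s)$, the following moves are available:
\begin{itemize}
\item $s\mapsto s+\varepsilon$, by \eqref{eqn.twist} with $\nu=1$;
\item $s\mapsto d_js$ for any rationals $0<d_j\leq1$, by \eqref{eqn.angular};
\item $\varepsilon\mapsto\varepsilon+\alpha_js$ for any rationals $\alpha_j$, by \eqref{eqn.radial} with $k=1$.
\end{itemize}
The last move also adds a fixed integer to $n$, so that $h\geq0$.

Applying $s\mapsto s+\varepsilon$, then $\varepsilon\mapsto\varepsilon-s$, then $s\mapsto s+\varepsilon$ gives the quarter turn $J(\varepsilon,s)=(-s,\varepsilon)$. Its inverse is $J^3$. Conjugating by $J$ yields two more moves, $\varepsilon\mapsto d_j\varepsilon$ and $s\mapsto s+\alpha_j\varepsilon$. These composites are valid whenever $|\varepsilon|,|s|\leq3/L$ before and after the move, because the intermediate values are then at most $6/L<1/(4M)$.

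Now start at $\pt{n+u,\theta}$ and apply \eqref{eqn.twist} with $\nu=1/M$. The angle becomes $j/M+\theta+u/M$, where $j$ is the residue of $n$. Perform the local moves
\[
\Bigl(u,\ \theta+\frac uM\Bigr)\mapsto(u,\theta)
\mapsto\Bigl(\frac{u}{k_jL},\ \frac{\theta}{\sqrt{k_j}}\Bigr)
\mapsto\Bigl(\frac{u}{k_jL},\ \frac{\theta}{\sqrt{k_j}}-u\Bigr).
\]
They add some fixed integer $b$ to $n$. Next apply a map \eqref{eqn.radial}, with $k\geq2$ everywhere, that acts on the $j$th arc by
\[
y\mapsto k_j(y-b)+\frac{1-j/M+e_j}{L}.
\]
Now $y$ has the value required by \eqref{eqn.Gamma}. Finally, apply \eqref{eqn.twist} with $\nu=L$. Modulo $1$ this adds $e_j+u-j/M$ to the angle, which becomes $e_j+\theta/\sqrt{k_j}$.

Stack the corresponding gates and loops in reverse order, and follow them by an angular gate that rotates by $\frac14$. This gives (1). The radial gate with $k\geq2$ gives (2) for $\rho$ in some interval $(0,r_0]$. To obtain the remaining values, begin the stack with a lift whose coefficient is positive exactly for $r\in(-\frac12,0)\cup(r_0,\frac12)$. This does not affect (1).
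\end{proof}

\section{Recursive procedures and their summaries}\label{sec.procedures}

We now add calls to our segments. In this section a call acts instantaneously, by a prescribed map. Section~\ref{sec.flows} constructs a flow that actually executes it.

\subsection{Sites and procedures}

Let $c$ be a large integer, to be fixed below.

\begin{definition}
A \emph{site} in a segment is a strip
\[
\{(r,\ \theta_i+z,\ t_i+\varsigma_iz)\ :\ r\in\rr,\ |z|\leq w_i\},
\]
with coordinates $(r,z)$, together with a segment that it \emph{calls} and a \emph{call map}
\[
\sigma_i(r,z)\coloneqq\bigl(r+\kappa_i(z),\ \varphi_i+z\bigr)\in\Ann.
\]
The angles within $w_i$ of $\theta_i$ form the \emph{site sector}, in the caller. The angles within $w_i$ of $\varphi_i$ form the \emph{window sector}, in the callee. There are three kinds of site:
\[
\begin{array}{l|ccc}
&\kappa_i(z)&w_i&\varphi_i\\\hline
\text{restart}&4c^2z^2&2/c&\text{near }0\\
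\text{probe}&c^2z^2&2/c&1/2\\
\text{recursion}&2(L|z|-1)_+^3&2/L&0
\end{array}
\]
Restart and probe sites are centered at the middle height of a loop, with $\varsigma_i=\pm1$ opposite to the sign of its $\omega$. Recursion sites have $\varsigma_i=0$ and lie in a slab where the field is $\partial_t$.
\end{definition}

In a loop, we measure $t$ from the middle height. By \eqref{eqn.loop}, the quantity $\theta-\varsigma_it$ changes at the constant rate $\pm1$. So an orbit crosses the site transversally, once per unit time, for as long as $|t|\leq w_i$. In the search loop it does so at $z=-t$.

We use three stacks, which we call \emph{halves}.
\begin{itemize}
\item $H$ is the stack of Proposition~\ref{prop.step}, with one restart site in each loop.
\item $B$ is a lift followed by the search loop, with one restart site. The coefficient of the lift depends only on $r$ and is positive exactly for $0<|r|<\frac12$. We write $G$ for the through map of this lift.
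\item $A$ is $B$ with an additional probe site in its loop.
\end{itemize}

Fix a small angle $\alpha$. For a half $F$, let $F^\dagger$ be its mirror image, rigidly rotated by $\alpha$ together with its sites, and placed between two gates that rotate by $\alpha$ and by $-\alpha$. These two gates are mutually inverse, are rigid rotations for $|r|\leq\frac12$, and are cut off before $|r|=\frac34$. Thus, within $|r|\leq\frac12$, the orbits of $F^\dagger$ retrace those of $F$. The rotation serves only to separate the sites of $F^\dagger$ from those of $F$.

\begin{definition}
Let $\tau$ be the lift specified in \eqref{eqn.beta} below. The four \emph{procedures} are the following stacks, listed from entry to exit:
\[
\begin{array}{llll}
\pS:&A,\ B^\dagger;\qquad\qquad&\pQ:&\tau,\ H,\ \text{a recursion site},\ H^\dagger;\\[2pt]
\bS:&B,\ A^\dagger;&\bQ:&H,\ \text{a recursion site},\ H^\dagger,\ \text{the mirror image of }\tau.
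\end{array}
\]
In a first half, restart sites call $\pS$ and the probe site calls $\pQ$. In a second half, they call $\bS$ and $\bQ$ respectively. Each recursion site calls its own procedure.
\end{definition}

The restart sites in the two halves of a procedure correspond in pairs. We give each pair one angle $\varphi_i$, used once in $\pS$ and once in $\bS$, and we give different pairs different angles. Recursion sites have $\theta_i=\frac14$. The other sites of a procedure have distinct angles $\theta_i$ near $\frac34$.

Now take $c\geq100$ so large that, in each procedure, all site sectors and window sectors are pairwise disjoint. We may assume that $\alpha<\frac1{20}$ and that site sectors are at distance at least $\frac1{10}$ from window sectors. Finally, choose $K'$ so that $n_0\geq L$ and so that the conditions of the form ``$n$ is large'' in Proposition~\ref{prop.step} and below hold for all $n\geq(K')^2$. None of these choices depends on $m$.

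\subsection{Summaries}

The input enters through the rectangle
\[
D_0\coloneqq\bigl\{\pt{n_0+u,\theta}\ :\ 0\leq u\leq2/L,\ \ \tfrac45\leq c\theta\sqrt{n_0}\leq\tfrac65\bigr\}.
\]
With $\lambda\coloneqq n_0^{-1/2}=1/(K'm)$ and $\theta$ taken near $0$, the function
\begin{equation}\label{eqn.beta}
\beta_\lambda(r,\theta)\coloneqq\min\bigl(\lambda^2-r,\ \ (1+2\lambda^2/L)r-\lambda^2,\ \ 5c\theta-4\lambda,\ \ 6\lambda-5c\theta\bigr)_+
\end{equation}
is positive exactly on the interior of $D_0$. We let $\tau$ denote both the lift with this coefficient and its through map.

Put $D_{i+1}\coloneqq\Gamma(D_i)$ for as long as $n_{i+1}$ is defined. By \eqref{eqn.Gamma},
\[
D_i=\bigl\{\pt{n_i+u,\ e+\theta}\ :\ u\in U_i,\ \ \tfrac45\leq c\theta\sqrt{n_i}\leq\tfrac65\bigr\},
\]
where $U_i\subseteq[0,2/L]$ is an interval of length $2L^{-i-1}$. Here $e=0$, except that $e=\frac12$ for the last rectangle $D_N$ of a halting input. The rectangles are pairwise disjoint.

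We now assign to each procedure $\Pi$ a homeomorphism $P_\Pi$ of $\Ann$, its \emph{summary}. The summaries $P_\pQ$ and $P_\pS$ will be pushes, and we put $P_{\bQ}\coloneqq P_\pQ^{-1}$ and $P_{\bS}\coloneqq P_\pS^{-1}$.

\begin{definition}
The \emph{jump} at a site that calls $\Pi$ is the map $\sigma_i^{-1}P_\Pi\sigma_i$. A \emph{reduced orbit} follows the vector field and performs the jump whenever it crosses a site.
\end{definition}

Jumps change only the radius. They are bijections, so a reduced orbit is determined in both time directions by any of its points. The radius is nondecreasing along reduced orbits of $A$, $B$, and $H$.

Define $P_\pQ\coloneqq\Gamma^i\tau\Gamma^{-i}$ on each $D_i$, and let $P_\pQ$ be the identity elsewhere. On each rectangle, $\Gamma$ acts by increasing maps of $r$ and $\theta$ separately. If there are infinitely many rectangles, they shrink to a point. So $P_\pQ$ is a push, and it strictly increases the radius in the interior of each $D_i$. This determines the probe and recursion jumps.

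\begin{lemma}\label{lem.search}
There is a push $P_\pS$ with the following properties.
\begin{enumerate}
\item For any choice of the restart angle $\varphi_i$, the reduced orbit of $A$ from a point $p$ and the reduced orbit of $B$ from $P_\pS(p)$ coincide above a fixed height $t=-z_1<0$ of the search loop.
\item If $m$ does not halt, then $P_\pS$ and the probe jump are the identity.
\item If $m$ halts, then $P_\pS$ strictly increases the radius at every point with $r=0$, and is the identity for $r\geq1/(2n_N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $m$ does not halt, no $D_i$ meets the window sector of the probe. So the probe jump is trivial, and we take $P_\pS$ to be the identity.

Suppose that $m$ halts, and put $a\coloneqq1/n_N$ and $z_1\coloneqq\frac45\sqrt a/c$. Since $n_N$ is large, $z_1>a$. The radii of $D_N$ fill an interval $I\subseteq[0.99a,a]$. Since $n_N\geq L^{N+1}$, the interval $U_N$ has length at least $2a$, so $I$ has length at least $a^3/2$.

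The probe jump moves $(r,z)$ only if $r+c^2z^2\in I$ and $\frac45\leq cz/\sqrt a\leq\frac65$. These conditions force $-0.45a\leq r\leq0.36a$. Hence the jump is supported in
\[
Z\coloneqq\{|r|\leq a/2,\ \ t\leq-z_1\},
\]
and it fixes the sides $r=\pm a/2$. On $Z$ we have $|r|\leq|t|$, so the field of the search loop does not depend on $r$ there.

For $|r|\leq a/2$, follow the orbit that enters the loop at $(r,\theta)$, performing only probe jumps. Let $r'$ be its radius at height $-z_1$, and put $R(r,\theta)\coloneqq(r',\theta)$. The heights at which it crosses the probe site do not depend on $r$, and a crossing at height $-z_1$ has no effect. So $R$, extended by the identity, is a push. Define
\[
P_\pS\coloneqq G^{-1}RG.
\]
This is a push, and it is the identity for $r\geq a/2$.

At heights $t\leq-z_1$, a restart jump can therefore only move points whose radius, both before and after the jump, is at most $a/2-4c^2z_1^2<-2a$. So restart jumps do not affect orbits in $Z$, and they do not move other orbits into $Z$. If $G(p)$ has $|r|>a/2$, the two orbits in (1) are identical. Otherwise both stay in $Z$ up to height $-z_1$. They have equal angles because the field there is independent of $r$, and they arrive with equal radii by the definition of $R$. This proves (1).

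It remains to show that $R$ moves every point with $r=0$; note that $G$ fixes these points. Suppose that an orbit with $r=0$ is never moved by a probe jump. Then it crosses the probe site at positive values of $z$ that start near $2/c$ and decrease to $0$. The crossings are one time unit apart, so each step decreases $z$ by at most $z^6$ and decreases $c^2z^2$ by at most $2c^2z^7$. The step at which $c^2z^2$ first falls below $\max I$ thus has size $O(a^{7/2})$, with a constant depending only on $c$. This is less than $a^3/2$, since $n_N$ is large. At that crossing the call map lands in the interior of $D_N$, and the jump increases $r$. This is a contradiction.
\end{proof}

A \emph{call} is a pair $(\Pi,p)$, where $\Pi$ is a procedure and $p\in\Ann$ has its angle in a window sector of $\Pi$. Its \emph{run} is the reduced orbit that enters $\Pi$ at $p$. We next show that the summaries describe the runs.

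\begin{proposition}\label{prop.summary}
Let $(\Pi,p)$ be a call. If $|r(p)|\geq\frac12$, its run meets no site and exits at $p=P_\Pi(p)$. Otherwise the run stays in $|r|<\frac12$, and if it gets through the first half, then it exits at $P_\Pi(p)$.
\end{proposition}

\begin{proof}
If $|r(p)|\geq\frac12$, only the two rotations by at most $\alpha$ act, and they cannot carry the orbit to a site sector.

Let $|r(p)|<\frac12$. A reduced orbit of a half $F$ that starts in $|r|<\frac12$ stays there. Its mirror image gives a reduced orbit of $F^\dagger$, because mirrored sites perform inverse jumps. So it suffices to exhibit such an orbit whose mirror image continues the run to the exit point $P_\Pi(p)$. For $\pS$ and $\bS$, this is Lemma~\ref{lem.search}(1).

For $\pQ$ and $\bQ$, write $H$ also for the partial injection that sends entry to exit along reduced orbits of $H$. Let $\mu$ be the recursion jump of $\pQ$, extended by the identity. It suffices to prove that
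\begin{equation}\label{eqn.fixed}
\mu\circ H\circ\tau=H\circ P_\pQ
\end{equation}
as partial maps.

Orbits of $H$ that start in some $D_i$ have only trivial jumps. Indeed, either $P_\pS$ is the identity, or these orbits have radius at least $0.99/n_N$ and Lemma~\ref{lem.search}(3) applies. By Proposition~\ref{prop.step}, we therefore have $H=\Gamma^{-1}+(0,\frac14)$ on $D_i$ for $i\geq1$. The function $\kappa$ of the recursion site vanishes for $|z|\leq1/L$. So $\mu$ is supported on the sets $D_{i-1}+(0,\frac14)=H(D_i)$ with $i\geq1$, and \eqref{eqn.fixed} holds on these $D_i$ by the definition of $P_\pQ$.

For any other point $q$ we have $P_\pQ(q)=\tau(q)$, and this point lies in no $D_i$ with $i\geq1$. Since $H$ is injective, $\mu$ fixes $H(\tau(q))$ whenever it is defined. So \eqref{eqn.fixed} holds at $q$ as well.
\end{proof}

The proof shows that a completed run with $|r(p)|<\frac12$ is made of two reduced orbits of halves, one of them mirrored. We call these its \emph{inward orbits}. Both start at the angle of $p$, with radius at least
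\[
\operatorname{lev}(\Pi,p)\coloneqq\min\bigl(r(p),\,r(P_\Pi p)\bigr).
\]
We call this number the \emph{level} of the call.

\subsection{Termination}

Throughout this subsection, assume that $m$ halts.

\begin{lemma}\label{lem.exit}
Every reduced orbit, started at any point of any procedure, reaches the exit after finitely many jumps.
\end{lemma}

\begin{proof}
Gates are crossed in finite time, and only finitely many jumps occur in finite time. So suppose that an orbit stays in one loop forever. There $r$ and $t$ are monotone and bounded, so they converge. The limit must be a zero of $g$, so $(r,t)\to(0,0)$. The orbit therefore crosses the restart site infinitely often, at points whose images under $\sigma_i$ tend to $(0,\varphi_i)$. By Lemma~\ref{lem.search}(3), neither $P_\pS$ nor its inverse fixes that point. So the sizes of the jumps have a positive limit, which contradicts the convergence of $r$.
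\end{proof}

Each time a run crosses a site $i$, at a point $x$, it produces a call of that site's callee at $\sigma_i(x)$. These calls are the \emph{children} of the original call. A child's level is $\kappa_i(z)$ plus the smaller of the radii before and after the jump. Since the radius is nondecreasing along inward orbits, a child's level is at least its parent's.

\begin{proposition}\label{prop.depth}
There is a bound on the length of sequences of calls in which each call is a child of the one before.
\end{proposition}

\begin{proof}
We claim that there is a $\gamma>0$ such that
\begin{enumerate}
\item a reduced orbit of $H$ that starts in a window sector and ends on the recursion site gains at least $\gamma$ in radius;
\item every child of a call of $\pS$ or $\bS$ exceeds its parent in level by at least $\gamma$.
\end{enumerate}
If not, there is a sequence of instances of (1), or of (2), whose gains tend to $0$. To get from a window sector to a site sector, an orbit must visit $|r|<\frac13$. So we may assume that the starting radii in (1), or the parents' levels in (2), converge to some $\rho$ with $|\rho|\leq\frac13$.

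In case (1), the radius tends to $\rho$ uniformly along the orbits. If $\rho\neq0$, this contradicts Proposition~\ref{prop.step}(2). If $\rho=0$, consider a twist loop of $H$. The time that the orbits spend in any fixed neighborhood of its middle height tends to infinity. So they cross its restart site at points tending to $(0,0)$, where the jump is bounded below. This is again a contradiction.

In case (2), one inward orbit enters $A$ at a point $q$ whose radius is the parent's level, and the other enters $B$ at $P_\pS(q)$. Both pass through $G$ before meeting a site, which excludes $\rho\neq0$. If $\rho=0$, the radius of $P_\pS(q)$ is eventually at least some $\gamma_0>0$. So the radius is at least $\gamma_0$ along the whole orbit of $B$. By Lemma~\ref{lem.search}(1), the same holds along the orbit of $A$ above height $-z_1$. At the earlier crossings of that orbit, $\kappa_i(z)\geq c^2z_1^2$. In either case the gain is bounded below. This proves the claim.

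A child of a call of $\pQ$ or $\bQ$ either comes from the recursion site, and then gains $\gamma$ by (1), or is a call of $\pS$ or $\bS$. So along the sequence the level rises by at least $\gamma$ every two steps. By Proposition~\ref{prop.summary}, a call that has children has level in $(-\frac12,\frac12)$.
\end{proof}

\section{From procedures to vector fields}\label{sec.flows}

\subsection{Self-insertion}

We now glue the procedures so that the flow itself executes the calls. This is Kuperberg's self-insertion \cite{Kup,KK}. We carry it out in coordinates in order to stay in the class $\cR$.

\begin{proposition}\label{prop.plug}
There are an oriented surface $\Omega$, with $\cS$ transition maps and no compact component, and nowhere vanishing $\cR$ fields $\widehat X_m$ on $\Omega\times\rr$, equal to $\partial_t$ outside a fixed compact set, such that:
\begin{enumerate}
\item if $m$ halts, every forward orbit of $\widehat X_m$ escapes to $t=+\infty$;
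\item if $m$ does not halt, some forward orbit stays in a compact set.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Sigma$ be the disjoint union of four annuli $(-1,1)\times\rr/\zz$. The procedures, extended by $\partial_t$, define a field $X$ on $\Sigma\times\rr$. We may assume that they all have entry height $-T$ and exit height $T$. Write $\ell_i\coloneqq t_i+\varsigma_iz$ for the height of site $i$.

\paragraph{Making room at the sites.}
We first make the field vertical near each site in a loop. Choose a small $\delta>0$ and a function $b\in\cS$ of small support, with $b(u)=u$ for $|u|\leq\delta$ and $b'<1$ elsewhere. Choose a cutoff $\xi(\theta)\in[0,1]$ of class $\cS$ that equals $1$ on the site sector and is supported in a slightly larger sector. Put
\[
\psi(\theta,t)\coloneqq t-\xi(\theta)\,b(t-\ell_i),\qquad\Psi(r,\theta,t)\coloneqq(r,\theta,\psi).
\]
The map $\Psi$ collapses the vertical intervals of the set $\{\xi=1,\ |t-\ell_i|\leq\delta\}$ and is a diffeomorphism elsewhere. Normalize \eqref{eqn.loop} so that $|\omega|+g=1$, and replace the field by
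\[
(\omega\circ\Psi)\,\psi_t\,\partial_\theta+\bigl(g\circ\Psi-(\omega\circ\Psi)\,\psi_\theta\bigr)\partial_t.
\]
The differential of $\Psi$ sends this to $\psi_t\cdot(X\circ\Psi)$. On the collapsed set we have $\psi_t=0$ and $\psi_\theta=\varsigma_i$, so the new field is $\partial_t$ there. Thus the new orbits are the old ones with vertical intervals inserted. The field is unchanged for $|r|\geq\frac13$.

Recursion sites already have vertical neighborhoods. So we may assume that $X=\partial_t$ on the slab $|t-\ell_i|\leq\delta$ over each site sector.

\paragraph{Flattening the windows.}
Choose $\epsilon>0$ with $\epsilon T<\delta$. Apply a change of height $t\mapsto a_0(\theta)+a_1(\theta)t$, with $a_0,a_1\in\cS$ and $a_1>0$. Choose it to be the identity over the site sectors, and to be $t\mapsto t_i+\varsigma_iz+\epsilon t$ over the angle $\varphi_i+z$ of the $i$th window sector. This is possible because the sectors are disjoint. Divide the transformed field by $a_1$. The result has the form $\partial_t+Y$, where $Y$ has compact support.

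\paragraph{Gluing.}
Let $\Delta_i\subset\Sigma$ consist of the points $(r,\theta_i+z)$ of the site sector with $r+\kappa_i(z)<1$. It is open, because $\kappa_i(\pm w_i)\geq2$. Let $W_i\coloneqq\sigma_i(\Delta_i)$, an open subset of the callee's annulus. Define $\Omega$ by identifying each $\Delta_i$ with $W_i$ via $\sigma_i$.

The sets $\Delta_i,W_i$ are pairwise disjoint, and the graph of each identification is closed in $\Sigma\times\Sigma$. So $\Omega$ is Hausdorff. The maps $\sigma_i^{\pm1}$ preserve orientation and are of class $\cS$. At an angle outside all sectors, a sequence with $r\to1$ has no limit point, so no component is compact.

Let $\pi\colon\Sigma\times\rr\to\Omega\times\rr$ be the quotient map, and put
\[
\widehat X_m\coloneqq\partial_t+\pi_*Y,
\]
where $\pi_*$ sums over the at most two preimages of a point. Over $\Delta_i=W_i$, the callee's contribution lies inside the slab $|t-\ell_i|<\delta$, and the caller's contribution vanishes on that slab. So $\widehat X_m$ vanishes nowhere. Its orbits follow those of $X$, subject to the following transitions.
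\begin{itemize}
\item On reaching site $i$ at a point $x\in\Delta_i$, the orbit enters the callee at $\sigma_i(x)$.
\item On exiting a procedure at a point $q\in W_i$, it resumes from site $i$ at $\sigma_i^{-1}(q)$.
\item On exiting a procedure at any other point, it escapes to $t=+\infty$.
\end{itemize}
A crossing with $r+\kappa_i(z)\geq1$ has no effect, and the jump there is also trivial. Each call or return traverses a vertical interval of length $\delta-\epsilon T$, so transitions do not accumulate in time.

\paragraph{Executing calls.}
Start an orbit at the entry point of a call with $|r|<1$, and keep a stack of the calls that it has entered and not yet left. We claim that every call on the stack follows its run. This is an induction on the number of transitions. When the top call $(\Pi,\sigma_ix)$ exits, it does so at $P_\Pi(\sigma_ix)$, by Proposition~\ref{prop.summary}. This point lies in $W_i$, because the parent's run stays in $|r|<\frac12$ and $P_\Pi$ preserves $\{r<1\}$. So the parent resumes exactly as if it had performed the jump.

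Suppose that $m$ does not halt, and start with a call of $\pS$ at radius $0$. By Lemma~\ref{lem.search}(2), its run stays at $r=0$ and never gets through the search loop. So the stack never empties, and the orbit never escapes. It stays in a compact set, since the field is vertical outside one. This proves (2).

Suppose that $m$ halts. By Lemma~\ref{lem.exit}, Proposition~\ref{prop.depth}, and induction on the depth, every call that is entered is completed. Assume that some orbit never escapes. The calls that it makes must then return, so it follows a reduced orbit of its current procedure. By Lemma~\ref{lem.exit} it reaches the exit, at a point $q_0$ of some $W_i$. It resumes at site $i$, reaches an exit point $q_1$ in the same way, and so on forever.

By Proposition~\ref{prop.summary} and Lemma~\ref{lem.exit}, each $q_k$ is the exit point of the run of a call, namely $(\Pi,P_\Pi^{-1}q_k)$ for the relevant $\Pi$. Reduced orbits are determined backward, so the stretch that leads from the site to $q_{k+1}$ is the end of that call's run. Hence the call exiting at $q_k$ is a child of the call exiting at $q_{k+1}$, for every $k$. This contradicts Proposition~\ref{prop.depth} and proves (1).
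\end{proof}

\subsection{Insertion into a sink}

\begin{theorem}\label{thm.main}
There is a map $V\colon\rr\times\rr^3\to\rr^3$, given by terms, such that each field $V_m=V(1/m,\cdot)$ vanishes only at the origin and equals $-x$ outside $C$. The origin is globally asymptotically stable under $V_m$ if and only if $m$ halts. In particular, the set of such $m$ is $\Sigma^0_1$-complete.
\end{theorem}

\begin{proof}
Choose a compact subsurface $\Omega_0\subset\Omega$ whose interior contains the projection of the compact set in Proposition~\ref{prop.plug}. Stack $\widehat X_m$ with its mirror image, on $\Omega_0\times E$ for a compact interval $E$. The resulting field is vertical near the boundary. By symmetry, an orbit that crosses from bottom to top exits directly above its entry point.

If $m$ halts, then $\widehat X_m$ has no bounded backward orbit either, since its limit set would contain bounded forward orbits. So every orbit in $\Omega_0\times E$ crosses from bottom to top. If $m$ does not halt, some forward orbit stays in $\Omega_0\times E$.

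A compact orientable surface without closed components has an embedding $(\iota,h)\colon\Omega_0\to\rr^2\times\rr$ in which $\iota$ is an immersion \cite{Sch}, \cite[\S3]{KK}. Give a copy of $\Omega_0$ the charts induced by $\iota$, and apply Lemma~\ref{lem.approx} to $h$ and to the inclusion of this copy in $\Omega$. After pulling back the field, we may assume that $h$ is $\cS$ and the field is $\cR$ in these charts. For small $\epsilon'>0$, the map
\[
(s,t)\mapsto\bigl(\iota(s),\ h(s)+\epsilon't\bigr)
\]
embeds $\Omega_0\times E$ in $\rr^3$. Scale and translate its image into the interior of $C'\coloneqq[-1,1]^2\times[-4,-2]$. Multiply the transported field by a constant so that it equals $(0,0,1)$ near the boundary of the image. We call this field the \emph{plug}.

Let $\zeta\in\cP$ be a cutoff, with values in $[0,1]$, that equals $1$ on $C'$ and is supported in the interior of $C$. Put
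\[
V_*(x)\coloneqq-(1-\zeta(x))\,x+\zeta(x)\,(0,0,1).
\]
Then $x\cdot V_*(x)<0$ for $x\neq0$, so all trajectories of $V_*$ converge to the origin. Let $V'_m$ equal the plug on its domain and $V_*$ elsewhere. This is an $\cR$ field whose only zero is the origin. It equals $-x$ on the open unit ball, so the origin is Lyapunov stable.

If $m$ halts, a trajectory that starts in the plug leaves it. Each later passage through the plug has the same endpoints as the corresponding passage under $V_*$, and a trajectory of $V_*$ makes only finitely many passages. So every trajectory converges to the origin. If $m$ does not halt, some trajectory stays in the plug forever.

It remains to obtain terms. The input enters only through the function $\beta_\lambda$ of \eqref{eqn.beta}, which is given by a term in $(1/m,r,\theta)$, and the field depends affinely on this function. So $\rr^3$ has a finite open cover on whose members $V'_m=f_k(1/m,x)/d_k(x)$, with $f_k,d_k$ given by terms and $d_k>0$. We may take one member to be the complement of the support of $\zeta$, with $d_k=1$, and the others to lie inside $C$. Let $\xi_k\in\cP$ be a subordinate partition of unity, and put
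\[
V(1/m,x)\coloneqq\sum_k\xi_k(x)f_k(1/m,x)=\Bigl(\sum_k\xi_k(x)d_k(x)\Bigr)V'_m(x).
\]
The scalar factor is positive and equals $1$ outside $C$. So $V_m$ has the same oriented orbits as $V'_m$, and it has all the required properties.
\end{proof}

\section{Applications}\label{sec.applications}

\subsection{Convergence times}

\begin{corollary}
There is no computable function $b$ such that, whenever $V_m$ is globally asymptotically stable, all of its trajectories starting in $C$ satisfy $|x(b(m))|\leq\frac12$.
\end{corollary}

\begin{proof}
If $V_m$ is not stable, some trajectory stays in $C$, where $|x|\geq1$. Trajectories starting in $C$ stay in the ball of radius $6$, on which bounds for $V_m$ and its Lipschitz constant can be computed from the terms. Numerical integration from a fine grid in $C$ up to time $b(m)$ would therefore distinguish the two cases.
\end{proof}

\subsection{Global cross-sections}

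A \emph{global cross-section} of a flow on a closed three-manifold is a closed surface that is transverse to the flow and meets every forward orbit.

\begin{corollary}
It is undecidable whether a nowhere vanishing Lipschitz vector field on $\rr^3/\zz^3$, given by terms on the unit cube, has a global cross-section.
\end{corollary}

\begin{proof}
Insert the plug in the constant field $(0,0,1)$, in the interior of the unit cube, and clear denominators as before. If $m$ halts, the torus $x_3=0$ is a global cross-section.

Conversely, a global cross-section gives a continuous map to $\rr/\zz$ whose lift tends to $+\infty$ along every forward orbit. On the cube, this map lifts to a bounded real function. So no forward orbit stays in the plug, and $m$ halts.
\end{proof}

\subsection{The plane}

Theorem~\ref{thm.main} has no two-dimensional analogue.

\begin{proposition}
Let $V$ be a locally Lipschitz field on $\rr^2$ that vanishes only at the origin and equals $-x$ outside a compact convex set not containing the origin. Then the origin is globally asymptotically stable.
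\end{proposition}

\begin{proof}
The origin is locally asymptotically stable, and all forward orbits are bounded. If one of them does not converge to the origin, the Poincar\'e--Bendixson theorem gives a periodic orbit. This orbit encloses the unique zero, so it meets every ray from the origin. But some ray misses the convex set, and all points of that ray converge to the origin.
\end{proof}

\section*{Conclusion}

Global asymptotic stability of continuous piecewise polynomial flows is undecidable in dimension three, even for a linear sink that has been modified, without new equilibria, inside a fixed cube. Self-insertion routes every periodic orbit through the same search, so that one halting computation removes all recurrence.

Three questions remain. Our radial gates are Lipschitz but not differentiable along $r=0$, and we do not know whether the theorem holds for polynomial fields. We also do not know whether products can be avoided, which would give piecewise affine fields. Finally, our fields are linear near the origin, so local stability in dimension three needs a different idea.

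\end{document}
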